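# A Short Proof of the Memory–Accuracy Trade-off in One-pass Nonparametric Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estimating a regression function of Hölder smoothness $\beta$ from a data stream with error $b_n$ takes memory of order $b_n^{-1/\beta}$. This is the main result of Quan and Lin (2022). We give a short proof of both directions, for the uniform and $L^2$ losses and for their own estimator. The lower bound comes from one exponential moment of a random sign vector. The upper bound comes from one linear identity and the scalar Bernstein inequality, and it holds under weaker smoothness conditions than before. The lower bound fails if real numbers may encode arbitrary information, so we specify the memory model. Ours includes fixed-precision memory as well as exact real coefficients.

*MSC2020 subject classification*: 62G05, 62G08.

## 1 Introduction

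The accuracy with which a smooth regression function can be recovered from $n$ observations has been known since Stone (1982). Series estimators attain this accuracy under weak conditions (Belloni et al., 2015; Chen and Christensen, 2015). If each observation is discarded after it is read, accuracy also depends on how much the estimator can remember.

Several authors have quantified this dependence. Zhang and Simon (2022) used metric entropy to bound the number of bits needed by a rate-optimal estimator over a Sobolev ellipsoid, and matched the bound up to logarithmic factors. Maran and Restelli (2024) studied memory at prediction time under the uniform loss. Quan and Lin (2022), hereafter QL, described the whole trade-off over Hölder classes. Their Theorems 3–6 state that memory of order $b_n^{-1/\beta}$ is necessary for error $b_n$, and that it suffices for their space-saving estimator.

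The two directions are proved there by different tools. Necessity is reduced to the communication complexity of the index problem (Kremer et al., 1999). Sufficiency is deduced from rate theorems for general bases, proved in a supplement, together with the theorem of Chen and Christensen (2015) on the uniform boundedness of weighted wavelet projections.

For necessity, we observe that an estimator with little memory takes its values in a few subspaces of low dimension. A sum of bumps with random signs is far from all of them. A one-line moment calculation shows this for both losses, without a communication bound, an entropy estimate or a packing code.

For sufficiency, we observe that the estimator solves a linear equation whose operator is nearly multiplication by the design density. Its error is therefore bounded by the residual of that equation, in either norm. The only outside results used are Bernstein's inequality and the defining properties of the wavelet basis. Theorem 3 below contains both directions. A few further lines give Theorems 1 and 2 of QL for general bases.

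The individual devices are classical:

- Bump families go back at least to Stone (1982) and are used by QL.
- Approximation from a union of subspaces was studied through entropy numbers by Temlyakov (1998).
- Gaussian linearization of a quadratic form appears in Hsu et al. (2012).
- The residual argument is that of Strang's first lemma (Ciarlet, 1978), and the comparison with a multiplication operator is a discrete commutator estimate (Bertoluzza, 1999).
- Truncation on a grid is standard in series regression (Chen and Christensen, 2015).

Our contribution is the short route through them. Comparisons with QL refer to their main text, as their supplement was not available to us. Two points in their printed statements need correction, which we explain in Remarks 1 and 2.

## 2 One-pass Nonparametric Estimation

### 2.1 Model and Basis Expansion

The stream consists of the pairs $(T_i,Y_i)$ with
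$$Y_i=m(T_i)+\varepsilon_i,\qquad i=1,2,\ldots,$$
where the $T_i$ have density $f$. We rescale the domain to $[0,1]$ and read the pairs one at a time.

Fix orthonormal bases $\{\phi_j\}$ and $\{\psi_j\}$ of $L^2[0,1]$. At time $n$ the estimator uses $q=q_n$ functions of the first basis and $p=p_n$ of the second. Let $V$ be the span of $\phi_1,\ldots,\phi_q$ and $P$ the orthogonal projection onto $V$. We identify $q\times q$ matrices with operators on $V$.

### 2.2 Space-saving Estimator and Pre-estimation

The construction in this subsection is that of QL. The sequences $p_n,q_n$ are nondecreasing, with $p_{2n}=O(p_n)$ and $q_{2n}=O(q_n)$. This growth condition follows from their requirement on activation times (QL, Section 2.3).

Fix $c_\circ\in(0,1)$. Put $S(j)=\min\{n:q_n\ge j\}$ and $\tau_j=\max\{1,\lfloor c_\circ S(j)\rfloor\}$. The $j$th running sum is opened at time $\tau_j$. For $j\le q$ it contains $n_j=n-\tau_j+1\ge(1-c_\circ)n$ terms. Define
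$$\hat g=\sum_{j=1}^q\Big\{\frac1{n_j}\sum_{i=\tau_j}^nY_i\phi_j(T_i)\Big\}\phi_j ,\qquad\text{so that}\qquad \mathbb E\hat g=P(fm).$$
The density estimate $\hat f$ is defined in the same way, with $(1,\psi,p)$ in place of $(Y_i,\phi,q)$.

Given $\rho\ge0$ and a positive semi-definite matrix $W$, the estimator $\hat m\in V$ solves
$$A\hat m=\hat g,\qquad\text{where}\qquad Av=P(\hat fv)+\rho Wv. \tag{1}$$
When $A$ is not positive definite, the value assigned to $\hat m$ in $V$ plays no role below.

If the $j$th sum is open at time $n$, then $S(j)<(n+1)/c_\circ$, and so $j\le q_{\lceil (n+1)/c_\circ\rceil}=O(q_n)$. Hence $O(p+q)$ real numbers are stored. The entries of $A$ are recomputed when needed, and conjugate gradients solve (1) with $O(q)$ further numbers.

## 3 Minimax Convergence Rates

*Notation.* We write $N=n/\log n$, use $|\cdot|$ for the Euclidean norm, and use $\|\cdot\|_2\le\|\cdot\|_\infty$ for the $L^2$ and uniform norms. Constants in $\lesssim$ and $\asymp$ do not depend on $n$ or on the distribution. The symbols $O_P$ and $o_P$ are uniform over the class $\mathcal F$ of Section 3.2. Thus $X_n=O_P(a_n)$ means
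$$\lim_{x\to\infty}\limsup_{n\to\infty}\sup_{F\in\mathcal F}\Pr\nolimits_F(|X_n|\ge xa_n)=0 .$$

### 3.1 Orthonormal Bases

Let $\nu$ be the largest integer below $\beta>0$. The class $\mathcal H(\beta,\chi,M)$ consists of the $\nu$ times differentiable functions with $\|m\|_\infty\le M$ and $|m^{(\nu)}(t)-m^{(\nu)}(u)|\le\chi|t-u|^{\beta-\nu}$. We use the standard facts that this class is uniformly equicontinuous, and that $\mathcal H(\gamma,\chi,M)\subset\mathcal H(\beta,\chi',M)$ for some $\chi'$ when $\gamma\ge\beta$.

Write $\phi=(\phi_1,\ldots,\phi_q)^\top$. As in QL, a $(C,\alpha,\alpha_1)$-basis satisfies $|\phi(t)|^2\le Cq^\alpha$ and $|\phi'(t)|^2\le Cq^{\alpha_1}$ for all $t$ and $q$. Integrating the first bound gives $q\lesssim q^\alpha$, and the Cauchy–Schwarz inequality gives
$$\|v\|_\infty\lesssim q^{\alpha/2}\|v\|_2\qquad(v\in V). \tag{2}$$

**Example 1 (Wavelets).** Take the continuously differentiable wavelets of Cohen et al. (1993), with more than $\nu$ vanishing moments, listed from coarse to fine. They form a $(C,1,\alpha_1)$-basis, and $V$ contains the polynomials of degree at most $\nu$ once $q$ is large.

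If $2^J\le q<2^{J+1}$, then $V$ has an orthonormal basis consisting of the scaling functions of level $J$ and some wavelets of that level. These functions are $O(2^{J/2})$, and their supports have length $O(2^{-J})$ and bounded overlap. So the kernel $K$ of $P$ satisfies
$$|K(t,u)|\le Cq\,\mathbf 1\{|t-u|\le C/q\}. \tag{3}$$
In particular, $P$ is bounded in the uniform norm, uniformly in $q$. Subtracting from $m$ its Taylor polynomial at $t$, which $P$ reproduces, and applying (3) yields
$$\|m-Pm\|_\infty\lesssim q^{-\beta}\qquad\text{for } m\in\mathcal H(\beta,\chi,M). \tag{4}$$

### 3.2 Assumptions

The conditions are those of QL.

**Assumption 1 (Design).** The $T_i$ are i.i.d. with a density $f\in\mathcal H(\gamma,\chi,M)$ satisfying $0<C_{f,1}\le f\le C_{f,2}$.

**Assumption 2 (Regression function).** $m\in\mathcal H(\beta,\chi,M)$.

**Assumption 3 (Noise).** The $\varepsilon_i$ are centered, mutually independent and independent of the design, with $\mathbb E|\varepsilon_i|^{2+\xi}\le C_\varepsilon$ for some $\xi\ge0$.

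**Assumption 4 (Penalty).** $\lambda_{\max}(W)\lesssim q^\zeta$ for some $\zeta\ge0$.

These assumptions hold throughout this section. The distributions satisfying Assumptions 1–3 form the class $\mathcal F$.

### 3.3 Convergence Rates

The first theorem is all that the trade-off requires. Both theorems of this subsection are proved in the Appendix.

**Theorem 1.** *Let both bases be the wavelets of Example 1, and suppose $\gamma\ge\beta>0$ and $p\asymp q\to\infty$.*

*(i) If $q^{2\beta+1}\lesssim n$ and $\rho q^\zeta\lesssim q^{-\beta}$, then $\|\hat m-m\|_2=O_P(q^{-\beta})$.*

*(ii) If $q^{2\beta+1}\lesssim N$, $\xi\ge1/\beta$ and $\rho q^{\zeta+1/2}\lesssim q^{-\beta}$, then $\|\hat m-m\|_\infty=O_P(q^{-\beta})$.*

QL assume $\gamma>\beta$ for (i), and $\beta\ge1/2$ and $\gamma\ge\beta+1/2$ for (ii). Their penalty conditions, $\rho q^\zeta\lesssim(q/n)^{1/2}$ and $\rho q^\zeta\lesssim N^{-1/2}$ respectively, imply ours.

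For general bases, let $\kappa_{\phi,2}$ and $\kappa_{\phi,\infty}$ be the suprema of $\|m-Pm\|_2$ and $\|m-Pm\|_\infty$ under Assumption 2. Define $\kappa_{\psi,2}$ and $\kappa_{\psi,\infty}$ likewise for the projection of $f$ onto $\psi_1,\ldots,\psi_p$ under Assumption 1. Put $Hv=P(fv)$ for $v\in V$, and $\Pi g=H^{-1}P(fg)$. Let $\|\Pi\|_\infty$ be the operator norm of $\Pi$ for the uniform norm. Finally, set $r_n=(p^\alpha/N)^{1/2}$ and $R_n=(q^\alpha/N)^{1/2}$.

**Theorem 2.** *Let $\{\psi_j\}$ be a $(C,\alpha,\alpha_1)$-basis, with $r_n\to0$ and $\kappa_{\psi,\infty}\to0$.*

*(i) One has*
$$\|\hat m-m\|_2=O_P\big(\sqrt{(p+q)/n}+\kappa_{\phi,2}+\kappa_{\psi,2}+\rho q^\zeta\big).$$

*(ii) Suppose in addition that $\{\phi_j\}$ is a $(C,\alpha,\alpha_1)$-basis, $q^\alpha\lesssim\min\{N^{\xi/(2+\xi)},N^{1/2}\}$, $\kappa_{\phi,\infty}\lesssim1$ and $\rho q^\zeta\lesssim N^{-1/2}$. Then*
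$$\|\hat m-m\|_\infty=O_P\big(r_n+R_n+(1+\|\Pi\|_\infty)\kappa_{\phi,\infty}+x_n\big),$$
*where $x_n=q^{\alpha/2}(r_n^2+r_n\kappa_{\phi,\infty}+\kappa_{\psi,\infty})$.*

Part (ii) contains Theorem 1 of QL. Part (i) contains their Theorem 2 and removes a factor $\sqrt{\log n}$ from its density term.

## 4 Space Complexity and Minimaxity

### 4.1 Memory Units

QL let a memory unit hold a real number, and identify it in practice with a floating-point word. We treat both readings. An estimator *uses at most $s$ units* at time $n$, where $s\ge1$, if one of the following holds.

**(M1) Fixed precision.** The reported function is determined by the contents of $s$ units, each holding a fixed number $w$ of bits. The rule that produces the function is arbitrary.

**(M2) Exact real coefficients.** The estimator stores at most $s$ real numbers and reports a linear combination of at most $s$ predetermined functions. The rule that produces the coefficients is arbitrary.

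In either case the rules and functions may depend on $n$ and on a random seed independent of the data. The seed is not charged to memory. The estimator $\hat m$ satisfies (M2) with $s=O(p+q)$.

Under (M1) there are at most $2^{ws}$ possible estimates, and each lies on a line through the origin. Under (M2) all estimates lie in one subspace, and we set $w=0$. The lower bound uses only the common consequence:

> $(\ast)$ Given the seed, the estimate lies in a nonrandom union of at most $2^{ws}$ subspaces of $L^2[0,1]$, each of dimension at most $s$.

*Remark 1.* Some restriction on real-valued units is unavoidable. A Borel injection from $\mathbb R^d$ into $\mathbb R$ packs all the running sums of Section 2.2 into one number. If arbitrary measurable operations are allowed, one can unpack, update and repack at each step. This gives a consistent estimator with a single unit, contradicting any lower bound of order $b_n^{-1/\beta}$. The theorem of Kremer et al. (1999) counts bits, so the argument of QL establishes the case (M1).

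### 4.2 Interplay between Accuracy and Memory

The following is the main theorem. Part (i) corresponds to Theorems 3 and 5 of QL, and part (ii) to their Theorems 4 and 6.

**Theorem 3.** *Let $\|\cdot\|$ be the $L^2$ norm or the uniform norm. Put $b_n^*=n^{-\beta/(2\beta+1)}$ in the first case and $b_n^*=N^{-\beta/(2\beta+1)}$ in the second.*

*(i) Fix $\delta\in(0,1)$, $n\ge1$, $b_n>0$ and any joint distribution of $(T_1,\varepsilon_1),\ldots,(T_n,\varepsilon_n)$. If an estimator $\breve m$ uses at most $s$ units at time $n$ and*
$$\sup_{m\in\mathcal H(\beta,\chi,M)}\Pr(\|\breve m-m\|\ge b_n)\le\delta,$$
*then $s\ge Cb_n^{-1/\beta}$, where $C>0$ depends only on $\beta,\chi,M,w,\delta$.*

*(ii) Suppose Assumptions 1–4 hold with $\gamma\ge\beta$, and with $\xi\ge1/\beta$ in the uniform case. Let $b_n\to0$ and $b_n\gtrsim b_n^*$. Construct $\hat m$ as in Section 2.2 from $p\asymp q\asymp b_n^{-1/\beta}$ wavelets, with $\rho$ as in Theorem 1. Then $\hat m$ uses $O(b_n^{-1/\beta})$ units and $\|\hat m-m\|=O_P(b_n)$.*

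Part (ii) follows from Theorem 1 and the count in Section 2.2, because $b_n\gtrsim b_n^*$ is exactly the condition imposed there on $q^{2\beta+1}$. Part (i) is proved in the next subsection.

*Remark 2.* Theorems 4 and 6 of QL are printed with $b_n\lesssim b_n^*$. No estimator attains a rate of smaller order than $b_n^*$ (Stone, 1982), and the discussion following their Theorem 4 concerns slower rates. The intended range is therefore $b_n\gtrsim b_n^*$, which is the one covered here.

### 4.3 The Lower Bound via Random Signs

Since $\|\cdot\|_2\le\|\cdot\|_\infty$, it is enough to treat the $L^2$ loss.

Fix a smooth function $h$ with compact support in $(0,1)$ and $\|h\|_2=1$. For $k\ge1$, the functions $e_j(t)=\sqrt k\,h(kt-j+1)$, $1\le j\le k$, are orthonormal and have disjoint supports. For $\omega\in\{-1,1\}^k$ put
$$x_\omega=\sum_{j=1}^k\omega_je_j,\qquad m_\omega=ck^{-\beta-1/2}x_\omega .$$
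Then $\|m_\omega\|_\infty\le c\|h\|_\infty$, and for a constant $C_h$ depending only on $h$ and $\nu$,
$$|m_\omega^{(\nu)}(t)-m_\omega^{(\nu)}(u)|\le cC_hk^{\nu-\beta}\min\{1,k|t-u|\}\le cC_h|t-u|^{\beta-\nu}.$$
So for a small $c=c(\beta,\chi,M)>0$, every $m_\omega$ belongs to $\mathcal H(\beta,\chi,M)$.

Draw $\omega$ uniformly. Let $L$ be a subspace of dimension at most $s$, with orthogonal projection $P_L$, and let $G$ be an independent standard Gaussian vector in $L$. By $\cosh y\le e^{y^2/2}$ and Bessel's inequality,
$$\mathbb E\,e^{\|P_Lx_\omega\|_2^2/4}=\mathbb E\,e^{\langle G,x_\omega\rangle/\sqrt2}=\mathbb E\prod_{j=1}^k\cosh\frac{\langle G,e_j\rangle}{\sqrt2}\le\mathbb E\,e^{\|G\|_2^2/4}\le2^{s/2}. \tag{5}$$

Now take $k=\lfloor\{c/(\sqrt2\,b_n)\}^{1/\beta}\rfloor$ and suppose $k\ge1$. Run the estimator with $m=m_\omega$, where $\omega$ is independent of the design, the noise and the seed. With probability at least $1-\delta$ its error is below $b_n\le ck^{-\beta}/\sqrt2$.

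On that event, some subspace $L$ in $(\ast)$ is within squared distance $k/2$ of $x_\omega$. Since $\|x_\omega\|_2^2=k$, this forces $\|P_Lx_\omega\|_2^2\ge k/2$. Conditioning on the seed, and applying Markov's inequality to (5) for each subspace, we obtain
$$1-\delta\le2^{ws}\,2^{s/2}e^{-k/8}.$$
Hence $k\le8(w+1)s-8\log(1-\delta)$, which also holds when $k=0$. As $s\ge1$ and $k+1>\{c/(\sqrt2\,b_n)\}^{1/\beta}$, Theorem 3(i) follows. $\square$

## 5 Discussion

For the uniform loss under (M1) alone, the pigeonhole principle applied to the $2^k$ functions $m_\omega$ is as short as the argument above. The advantage of (5) is that it also covers the $L^2$ loss and exact real coefficients. The latter places the two bounds in one model, since $\hat m$ satisfies (M2).

Like QL, we count real numbers in the upper bound. We do not claim that $O(b_n^{-1/\beta})$ bits suffice for a one-pass estimator.

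## Appendix: Proofs for Section 3

Write $Z=\hat g-\mathbb E\hat g$ and $U=\hat f-\mathbb E\hat f$, with coefficient vectors $z\in\mathbb R^q$ and $\eta\in\mathbb R^p$.

### A.1 Random Fluctuations

Bernstein's inequality states that independent centered variables $X_i$ with $|X_i|\le a$ and total variance at most $\sigma^2$ satisfy
$$\Pr\Big(\Big|\sum_i X_i\Big|\ge y\Big)\le2\exp\Big\{-\frac{y^2}{2\sigma^2+2ay/3}\Big\}.$$

**Lemma 1.** *(a) $\mathbb E\|Z\|_2^2\lesssim q/n$ and $\mathbb E\|U\|_2^2\lesssim p/n$.*

*(b) Let $\{\phi_j\}$ be a $(C,\alpha,\alpha_1)$-basis with $q^\alpha\lesssim N^{\xi/(2+\xi)}$. Let $c:[0,1]\to\mathbb R^q$ be nonrandom, with $|c(t)|\lesssim1$ and Lipschitz constant at most a fixed power of $n$. Then*
$$\sup_t|c(t)^\top z|=O_P(N^{-1/2}).$$
*The same holds for $\eta$ and curves in $\mathbb R^p$ if $\{\psi_j\}$ is a $(C,\alpha,\alpha_1)$-basis with $p^\alpha\lesssim N$. In particular, $\|Z\|_\infty=O_P(R_n)$ and $\|U\|_\infty=O_P(r_n)$ under the respective conditions.*

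*Proof.* Assumptions 1–3 give $\mathbb E\{Y_i^2v^2(T_i)\}\lesssim\|v\|_2^2$ for every $v\in L^2$, and the same bound without $Y_i$. So each coefficient of $Z$ and $U$ has variance $O(1/n)$, which proves (a).

In (b) we have $q\lesssim n$, so $|z|=O_P(1)$. Restricting $t$ to a grid of polynomial size therefore changes the supremum by $O_P(1/n)$. For fixed $t$,
$$c(t)^\top z=\frac1n\sum_{i=1}^n\big[Y_iv_i(T_i)-\mathbb E\{Y_iv_i(T_i)\}\big],\qquad v_i=\sum_{j\le q:\ \tau_j\le i}\frac n{n_j}c_j(t)\phi_j .$$
Orthonormality gives $\|v_i\|_2\lesssim1$, whatever the starting times, and (2) gives $\|v_i\|_\infty\lesssim q^{\alpha/2}$.

Split $Y_i$ according to whether $|Y_i|$ exceeds $\ell=(N/q^\alpha)^{1/2}\gtrsim N^{1/(2+\xi)}$. The contribution of the large values has expected supremum over $t$ at most a constant times
$$q^{\alpha/2}\max_i\mathbb E\big(|Y_i|\mathbf 1\{|Y_i|>\ell\}\big)\lesssim q^{\alpha/2}\ell^{-1-\xi}=N^{1/2}\ell^{-2-\xi}\lesssim N^{-1/2}.$$

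The remaining summands have variance $O(1)$ and size $O(\ell q^{\alpha/2})=O(N^{1/2})$. By Bernstein's inequality, for $x\ge1$ their average exceeds $xN^{-1/2}$ in absolute value with probability at most $2n^{-x/C'}$, for a constant $C'$. A union bound over the grid, with $x$ large, proves the claim for $z$.

For $\eta$ no truncation is needed, since the summands are already $O(p^{\alpha/2})=O(N^{1/2})$. The last assertion follows by taking $c(t)=q^{-\alpha/2}\phi(t)$ and its analogue for $\psi$. $\square$

### A.2 Proof of Theorems 1 and 2(i)

In both theorems $r_n\to0$ and $\mathbb E\hat f\to f$ uniformly. For Theorem 1, the second fact is (4) applied to $f$. So Lemma 1 gives $\|\hat f-f\|_\infty=o_P(1)$. With probability tending to one, $C_{f,1}/2\le\hat f\le2C_{f,2}$, and then $A$ is positive definite. Subtracting $APm$ from both sides of (1) gives the identity
$$A(\hat m-Pm)=Z+P\{(f-\hat f)m+\hat f(m-Pm)\}-\rho WPm. \tag{6}$$

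*The $L^2$ norm.* For $v\in V$ we have $\langle Av,v\rangle\ge\int\hat fv^2\ge(C_{f,1}/2)\|v\|_2^2$. Hence $\|v\|_2\lesssim\|Av\|_2$, and (6) yields
$$\|\hat m-m\|_2\lesssim\|Z\|_2+\|\hat f-f\|_2+\|m-Pm\|_2+\rho q^\zeta .$$
By Lemma 1(a), this proves Theorem 2(i). Theorem 1(i) follows from (4), applied to $m$ and $f$, and from $\sqrt{q/n}\lesssim q^{-\beta}$.

*The uniform norm.* Assume the conditions of Theorem 1(ii). Since $Pv=v$ for $v\in V$,
$$Av(t)-f(t)v(t)=\int K(t,u)\{\hat f(u)-f(t)\}v(u)\,du+\rho Wv(t).$$
By (3), only points with $|u-t|\le C/q$ contribute. For these points $\hat f(u)-f(t)=o_P(1)$ uniformly, by equicontinuity of the densities. By (2), $\|\rho Wv\|_\infty\lesssim\rho q^{\zeta+1/2}\|v\|_2=o(1)\|v\|_\infty$.

Thus $\|Av-fv\|_\infty\le o_P(1)\|v\|_\infty$, simultaneously for all $v\in V$. Since $f\ge C_{f,1}$, we get $\|v\|_\infty\lesssim\|Av\|_\infty$ on $V$ with probability tending to one. As $P$ is bounded in the uniform norm, (6) yields
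$$\|\hat m-m\|_\infty\lesssim\|Z\|_\infty+\|\hat f-f\|_\infty+\|m-Pm\|_\infty+\rho q^{\zeta+1/2}.$$
Lemma 1(b) applies, because $\xi\ge1/\beta$ means $\xi/(2+\xi)\ge1/(2\beta+1)$. Together with (4), it bounds the right side by $O_P(\sqrt{q/N}+q^{-\beta})=O_P(q^{-\beta})$. This proves Theorem 1(ii) and completes the proof of Theorem 3. $\square$

### A.3 Proof of Theorem 2(ii)

Since $\Pi$ fixes $V$, we have $\|\Pi m-m\|_\infty\le(1+\|\Pi\|_\infty)\kappa_{\phi,\infty}$. With $B=\mathbb E\hat f-f$, equation (1) can be written as
$$\hat m-\Pi m=H^{-1}Z-H^{-1}P(Um)-H^{-1}\big[P\{U(\hat m-m)+B\hat m\}+\rho W\hat m\big].$$
The spectral norm of $H^{-1}$ is at most $1/C_{f,1}$.

At a point $t$, the first two terms are $\phi(t)^\top H^{-1}z$ and $\phi(t)^\top H^{-1}Q\eta$. Here $Q_{jl}=\int\phi_jm\psi_l$, so $Q$ has spectral norm at most $M$. Apply Lemma 1(b) to the curves $q^{-\alpha/2}H^{-1}\phi(t)$ and $q^{-\alpha/2}Q^\top H^{-1}\phi(t)$. It shows that both terms are $O_P(R_n)$ in the uniform norm.

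By (2), the uniform norm of the third term is at most a constant times
$$q^{\alpha/2}\big\{\|U\|_\infty\|\hat m-m\|_2+(\kappa_{\psi,\infty}+\rho q^\zeta)\|\hat m\|_2\big\}.$$
Part (i) gives $\|\hat m-m\|_2=O_P(r_n+R_n+\kappa_{\phi,\infty}+\kappa_{\psi,\infty})=O_P(1)$. Moreover $\|U\|_\infty=O_P(r_n)$, $q^{\alpha/2}R_n\lesssim1$ and $q^{\alpha/2}\rho q^\zeta\lesssim R_n$. The display is therefore $O_P(x_n+r_n+R_n)$. $\square$

## References

Belloni, A., Chernozhukov, V., Chetverikov, D., and Kato, K. (2015). Some new asymptotic theory for least squares series: Pointwise and uniform results. *Journal of Econometrics*, 186:345–366.

Bertoluzza, S. (1999). The discrete commutator property of approximation spaces. *Comptes Rendus de l'Académie des Sciences, Série I*, 329:1097–1102.

Chen, X. and Christensen, T. M. (2015). Optimal uniform convergence rates and asymptotic normality for series estimators under weak dependence and weak conditions. *Journal of Econometrics*, 188:447–465.

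Ciarlet, P. G. (1978). *The Finite Element Method for Elliptic Problems*. North-Holland.

Cohen, A., Daubechies, I., and Vial, P. (1993). Wavelets on the interval and fast wavelet transforms. *Applied and Computational Harmonic Analysis*, 1:54–81.

Hsu, D., Kakade, S. M., and Zhang, T. (2012). A tail inequality for quadratic forms of subgaussian random vectors. *Electronic Communications in Probability*, 17(52):1–6.

Kremer, I., Nisan, N., and Ron, D. (1999). On randomized one-round communication complexity. *Computational Complexity*, 8:21–49.

Maran, D. and Restelli, M. (2024). Finite sample bounds for non-parametric regression: Optimal sample efficiency and space complexity. arXiv:2412.14744.

Quan, M. and Lin, Z. (2022). Optimal one-pass nonparametric estimation under memory constraint. arXiv:2208.08668.

Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. *Annals of Statistics*, 10:1040–1053.

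Temlyakov, V. N. (1998). Nonlinear Kolmogorov widths. *Mathematical Notes*, 63:785–795.

Zhang, T. and Simon, N. (2022). A sieve stochastic gradient descent estimator for online nonparametric regression in Sobolev ellipsoids. *Annals of Statistics*, 50:2848–2871.
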